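\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\begin{document}

\begin{center}
{\large \bf Convex central configurations with a prescribed diagonal.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

{\bf Abstract.}
Any four positive masses have a convex planar central configuration with a
prescribed diagonal. For five masses in space, the corresponding question was
left open by Albouy, Fu and Sun. We prove that the answer is negative, and that
it is negative for \(N\) bodies in dimension \(N-2\) for every \(N\ge 5\).
For five masses \(m_1>\dots>m_5\), we decide nine of the ten possible diagonals.
Each of \(\{1,5\}\), \(\{2,3\}\), \(\{2,4\}\), \(\{2,5\}\), \(\{3,4\}\) is missing
for an open set of masses, whereas \(\{1,2\}\), \(\{1,3\}\), \(\{3,5\}\),
\(\{4,5\}\) occur for all masses. Uniqueness fails too: each of the diagonals
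\(\{1,2\}\) and \(\{1,3\}\) carries at least two central configurations whenever
these are non-degenerate.

\section{Introduction.}

Consider \(N\) bodies with positive masses \(m_1,\dots,m_N\) and distinct positions
\(q_1,\dots,q_N\) in a Euclidean space. Write \(r_{ij}=|q_i-q_j|\) and
\(M=m_1+\dots+m_N\). The configuration is {\sl central} when the Newtonian
accelerations are obtained by multiplying the positions, measured from the center of
mass, by one and the same constant. We always choose the size of the configuration
so that this constant is \(-M\). The equations are then:
\begin{equation}\label{cc}
\sum_{j\ne i}m_j\,(r_{ij}^{-3}-1)\,(q_j-q_i)=0,\qquad i=1,\dots,N.
\end{equation}
Their solutions are the critical points of
\[F=\sum_{i<j}m_im_j\Big(\frac1{r_{ij}}+\frac{r_{ij}^2}{2}\Big).\]
We identify isometric configurations. The words {\sl non-degenerate} and
{\sl index} refer to the Hessian of \(F\) modulo isometries. They have the same
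meaning as for the Newtonian potential restricted to a level of the moment of
inertia.\\

Suppose that the bodies span an affine space of dimension \(N-2\). We say that the
configuration has {\sl diagonal} \(\{a,b\}\) if the open segment from \(q_a\) to
\(q_b\) crosses the relative interior of the simplex formed by the other bodies.
Such a configuration is convex. For \(N=4\) it is a convex quadrilateral. For
\(N=5\) it is a triangular bipyramid with apexes \(q_a\) and \(q_b\), and every
convex configuration of five bodies with no four in a plane has exactly one
diagonal.\\

MacMillan and Bartky ([10]) proved that, for any four masses, every pair is a
diagonal of some central configuration. The uniqueness of this configuration is
Problem 10 in the list [1]. Xia ([16]) found a variational proof of the existence,
and stated an analogous result for five masses in space with an assigned order.
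Albouy, Fu and Sun ([3]) observed that his argument gives a convex central
configuration, but does not show that one exists with a given diagonal. The reason is
that five bodies can change their diagonal without losing convexity, by passing through
a pyramid with a quadrilateral base. Much is known about spatial five-body central
configurations in other respects. They are finite in number for generic masses
([12], [6]), and according to a recent preprint for all positive masses ([9]).
They have been listed when the masses are equal ([7], [8], [11]).\\

In this article, we show that a central configuration with a prescribed diagonal need
not exist (theorems \ref{twoheavy} and \ref{oneheavy}). These two proofs are
self-contained and use no computer. We then prove that four of the ten diagonals of
five ordered masses always occur, and we count the corresponding configurations with
signs (theorem \ref{five}). That part relies on three results of other authors, taken
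from [2], [4] and [11], which are stated where they are needed. The diagonal
\(\{1,4\}\) is the only one that we leave undecided.

\section{The equations in dimension \(N-2\).}

For \(u<1\), we set:
\[\varphi(u)=(1-u)^{-2/3},\qquad \psi(u)=\frac{\varphi(u)-1}{u},\qquad \psi(0)=\frac23.\]
The function \(\psi\) is analytic and positive. It is strictly increasing, because
\(\varphi\) is strictly convex, and \(\psi'(0)=5/9\).

The first part of the following proposition is classical. It goes back to Dziobek
([5]; see also [12], [3]).

\begin{prop}\label{dziobek}
For every central configuration of dimension \(N-2\), there is a non-zero vector
\(y\in\mathbb{R}^N\), unique up to sign, such that, with \(x_i=m_iy_i\):
\begin{equation}\label{dz}
\sum_i x_i=0,\qquad \sum_i x_iq_i=0,\qquad r_{ij}^{-3}=1-y_iy_j\quad(i\ne j).
\end{equation}
Moreover, there is a real number \(t\) such that, for every \(i\):
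\begin{equation}\label{main}
y_i\,(A_i-m_i)=t,\qquad\mbox{where }
A_i=\sum_{j\ne i}m_jy_j^2\,\psi(y_iy_j).
\end{equation}
\end{prop}

{\bf Proof.} The vectors \(\xi\) such that \(\sum\xi_i=0\) and \(\sum\xi_iq_i=0\)
form a line. Fix a generator \(\xi\). Consider the symmetric matrix with off-diagonal
entries \(m_im_j(r_{ij}^{-3}-1)\) and with vanishing row sums. By (\ref{cc}), its rows
belong to this line. So there is a number \(\kappa\) such that
\(m_im_j(r_{ij}^{-3}-1)=\kappa\,\xi_i\xi_j\) for \(i\ne j\).

The sum \(\sum_j\xi_jr_{ij}^2=\sum_j\xi_j|q_j|^2\) does not depend on \(i\). Hence
\(\sum_{i<j}\xi_i\xi_jr_{ij}^2=0\), and:
\[\sum_{i<j}\xi_i\xi_j(r_{ij}^2-1)=\frac12\sum_i\xi_i^2>0.\]
If \(\kappa\) were non-negative, no term on the left would be positive. So
\(\kappa<0\), and (\ref{dz}) holds exactly for \(x=\pm\sqrt{-\kappa}\,\xi\).

Let \(t\) be the common value of the sums \(\sum_jx_jr_{ij}^2\). Since
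\(r_{ij}^2-1=y_iy_j\psi(y_iy_j)\), we obtain:
\[t=\sum_{j\ne i}x_j(r_{ij}^2-1)+\sum_{j\ne i}x_j=y_iA_i-m_iy_i.\]
QED\\

The configuration has diagonal \(\{a,b\}\) exactly when, for a suitable sign of \(y\),
the coordinates \(y_a\), \(y_b\) are negative and the others are positive. We say that
\(\{a,b\}\) is a {\sl weak diagonal} if, for a suitable sign, \(y_a,y_b\le0\) and the
other coordinates are \(\ge 0\). We always choose this sign.

\begin{prop}\label{weak}
Let \(N\ge4\). If \(y_l=0\) for some \(l\), then \(t=0\) and all the other bodies are at
distance \(1\) from \(q_l\).
If \(\{a,b\}\) is a weak diagonal, then \(y_a,y_b<0\) and at least two coordinates of
\(y\) are positive. For distinct \(j,k\notin\{a,b\}\), we have:
\[r_{aj}\le1,\qquad r_{bj}\le 1,\qquad r_{ab}\ge1,\qquad r_{jk}\ge1.\]
In particular, no mutual distance exceeds \(2\).
\end{prop}

{\bf Proof.} The first assertion and the inequalities follow from (\ref{dz}) and
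(\ref{main}). The assertion on the signs is clear if no coordinate vanishes. If
\(y_l=0\), the other bodies lie on a sphere, so none of them is a convex combination of
the remaining ones. By (\ref{dz}), each sign is then taken at least twice by the
coordinates of \(y\). QED

\section{A lower bound for the mutual distances.}

We need a form of Shub's lemma ([14]) which is uniform when some masses tend to zero at
unrelated rates. The exponent \(1/3\) is the usual one for clusters of small masses
([15], [13]).

\begin{prop}\label{shub}
There is a constant \(C\), depending only on \(N\), such that every solution of
(\ref{cc}) satisfies \(m_i+m_j\le CMr_{ij}^3\) for all \(i\ne j\).
\end{prop}

{\bf Proof.} For a set \(S\) of at least two bodies, let \(M_S\) be its mass and
\(D_S\) its diameter. We call \(S\) {\sl isolated} if every other body \(l\) is at
distance \(d_l\ge D_S\) from \(S\). If \(S\) is not isolated, we can add a body to it and at
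most double its diameter. So \(S\) is contained in an isolated set of diameter at most
\(2^ND_S\). It is therefore enough to bound \(M_S/(MD_S^3)\) for isolated sets.

Let \(S\) be isolated, with center of mass \(c\), and let
\[I_S=\sum_{i\in S}m_i|q_i-c|^2=\frac1{M_S}\sum_{i<j\in S}m_im_jr_{ij}^2.\]
Let \(g\) be the gravitational field of the bodies outside \(S\). We take the scalar
product of the \(i\)-th equation (\ref{cc}) with \(m_i(q_i-c)\) and sum over \(S\):
\[\sum_{i<j\in S}\frac{m_im_j}{r_{ij}}
=MI_S+\frac1{M_S}\sum_{i<j\in S}m_im_j\,\langle g(q_i)-g(q_j),\,q_i-q_j\rangle .\]
The left-hand side is at least \(M_SI_S/D_S^3\). A segment joining two bodies of \(S\)
stays at distance at least \(d_l/2\) from \(q_l\). Along it, the differential of the
field of body \(l\) has norm at most \(16m_l/d_l^3\). Hence:
\[\frac{M_S}{D_S^3}\le M+16\sum_{l\notin S}\frac{m_l}{d_l^3}.\]
The set \(S\cup\{l\}\) has diameter at most \(2d_l\). It is contained in an isolated set
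\(S'\) with \(D_{S'}\le2^{N+1}d_l\), so that \(m_l/d_l^3\le 8^{N+1}M_{S'}/D_{S'}^3\).
As \(S'\) is strictly larger than \(S\), we conclude by descending induction on the
number of elements of \(S\). QED

\section{Masses for which a diagonal is missing.}

\begin{thm}\label{twoheavy}
Let \(N\ge5\) and \(m_1\ge m_2>0\). There is an \(\varepsilon>0\) such that the following
holds for all positive masses \(m_3,\dots,m_N<\varepsilon\) and every \(k\ge3\).

(i) If \(m_1>m_2\), no central configuration of dimension \(N-2\) has \(\{2,k\}\) as a
diagonal, or even as a weak diagonal.

(ii) If \(m_1=m_2\), the same is true for \(\{1,k\}\) and \(\{2,k\}\), provided that
\(m_k\le m_j/2\) for every \(j\ge3\) other than \(k\).
\end{thm}

{\bf Proof.} Otherwise, after renumbering, there is a sequence of central
configurations with weak diagonal \(\{2,3\}\) along which \(m_3,\dots,m_N\) tend to
\(0\). We pass to subsequences freely. Let \(J=\{4,\dots,N\}\) and \(a_i=|y_i|\). We have
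\(y_2,y_3<0\), and the first identity of (\ref{dz}) reads:
\begin{equation}\label{balance}
m_1a_1+\sum_{j\in J}m_ja_j=m_2a_2+m_3a_3.
\end{equation}

We first locate the light bodies. By proposition \ref{weak}, we can assume that each
\(q_i\) tends to a point \(p_i\). By proposition \ref{shub}, the distances from bodies
\(1\) and \(2\) to any other body are bounded below. By the same proposition,
\(m_j/r_{ij}^2=O(m_j^{1/3})\) tends to \(0\) for \(j\ge3\) and every \(i\ne j\). So in
the limit (\ref{cc}) gives \(|p_1-p_2|=1\), and, for \(j\ge3\):
\[m_1(|p_1-p_j|^{-3}-1)(p_1-p_j)+m_2(|p_2-p_j|^{-3}-1)(p_2-p_j)=0.\]
Thus \(p_j\) belongs either to the line \(L\) through \(p_1\) and \(p_2\), or to the
sphere \(\Sigma\) of the points at distance \(1\) from both \(p_1\) and \(p_2\).

We have \(r_{13}\le1\le r_{23}\), so if \(p_3\) is on \(L\), it lies strictly beyond
\(p_1\). For \(j\in J\) we have \(r_{2j}\le1\le r_{1j}\), so if \(p_j\) is on \(L\), it
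lies strictly beyond \(p_2\). Two such points of \(L\) are more than \(1\) apart, and
each of them is at distance greater than \(1\) from \(\Sigma\). But \(r_{3j}\le1\) for every
\(j\in J\). So all the points \(p_3,\dots,p_N\) are on \(\Sigma\). By (\ref{dz}), this
means:
\begin{equation}\label{small}
a_1a_2\to0,\qquad a_1a_j\to0,\qquad a_2a_j\to0\qquad(j\ge3).
\end{equation}
Multiplying (\ref{balance}) by \(a_1\), and then by \(a_2\), we see that \(a_1\) and
\(a_2\) tend to \(0\). With \(B=\sum_{j\ge3}m_ja_j^2\), we obtain:
\begin{equation}\label{AB}
A_h=\Big(\frac23+o(1)\Big)B+o(1)\qquad\mbox{for } h=1,2.
\end{equation}

Next we show that eventually \(t\ge0\) and \(y_1>0\). If not, we can assume that \(t<0\)
or that \(y_1=0\). In the first case no coordinate of \(y\) vanishes. In the second case
\(t=0\), and proposition \ref{weak} gives two positive coordinates. So in both cases
\(t\le0\) and, after renumbering \(J\), we have \(y_4,y_5>0\). Equations (\ref{main})
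give:
\[A_2\ge m_2,\qquad A_4\le m_4\to0,\qquad A_5\le m_5\to0.\]
Each \(j\in J\) contributes at least \(\frac23m_ja_j^2\) to \(A_4\) or to \(A_5\). So
\(\sum_{j\in J}m_ja_j^2\to0\), and (\ref{AB}) shows that eventually
\(m_3a_3^2\ge m_2\). For \(j=4,5\), it follows that
\[m_2\,\psi(y_3y_j)\le A_j\to0.\]
Hence \(y_3y_j\to-\infty\), that is, \(r_{3j}\to0\). This contradicts \(r_{45}\ge1\).

So \(t\ge0\) and \(y_1>0\). Now (\ref{main}) gives:
\begin{equation}\label{order}
A_1\ge m_1\ge m_2\ge A_2.
\end{equation}
By (\ref{AB}), \(B\) is bounded and \(A_1-A_2\to0\). This is impossible if
\(m_1>m_2\), and (i) is proved.\\

Suppose that \(m_1=m_2\). Then \(B\to3m_1/2\). Let \(\Lambda=\max_{j\ge3}a_j\). Since
the light masses tend to \(0\), we have \(\Lambda\to\infty\). We also have
\(\sum_{j\ge3}m_ja_j\ge B/\Lambda\), whereas \(a_1\) and \(a_2\) are \(o(1/\Lambda)\) by
(\ref{small}). Therefore (\ref{balance}) gives:
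\[\sum_{j\in J}m_ja_j=(1+o(1))\,m_3a_3.\]
As \(m_3\le m_j/2\), we deduce that \(a_j\le(\frac12+o(1))a_3\) for \(j\in J\). So
\(\Lambda=a_3\), and:
\[B\le\Big(\frac32+o(1)\Big)m_3a_3^2,\qquad
\sum_{j\in J}m_ja_j^3\le\Big(\frac14+o(1)\Big)m_3a_3^3.\]
The first inequality shows that \(m_3a_3^3\to\infty\). Finally, the mean value theorem
and (\ref{small}) give:
\begin{align*}
A_1-A_2&=m_1(a_2^2-a_1^2)\,\psi(y_1y_2)
+\sum_{j\ge3}m_jy_j^2\,\big(\psi(y_1y_j)-\psi(y_2y_j)\big)\\
&=(a_1+a_2)\Big(o(1)+\sum_{j\ge3}\big(\psi'(0)+o(1)\big)m_jy_j^3\Big).
\end{align*}
Since \(y_3=-a_3\), the last factor tends to \(-\infty\). This contradicts
(\ref{order}). QED\\

The hypothesis \(N\ge5\) was used to find the two bodies \(4\) and \(5\). For \(N=4\),
the statement would contradict [10]. Our second family of examples has a single heavy
body.

\begin{thm}\label{oneheavy}
Let \(m_1>66\) and \(m_2=m_3=m_4=1\). If \(m_5\) is small enough, no central
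configuration of dimension \(3\) has \(\{3,4\}\) as a weak diagonal.
\end{thm}

{\bf Proof.} Consider a sequence of such configurations with \(m_5\to0\). We have
\(y_3,y_4<0\).

Suppose that \(t\ge0\) and \(y_1>0\). Then \(A_1\ge m_1\) and \(A_3,A_4\le1\). As
\(\psi(y_3y_4)\ge2/3\), we obtain \(y_3^2,y_4^2\le3/2\). So bodies \(3\) and \(4\)
contribute at most \(1\) each to \(A_1\). Let \(j=2\) or \(5\). Since \(r_{34}\ge1\), there
is a \(k\in\{3,4\}\) such that \(r_{jk}\ge1/2\). Then
\(\psi(y_jy_k)\ge\psi(-7)=3/28\), and \(A_k\le1\) gives \(m_jy_j^2\le28/3\). Since
\(r_{1j}\le2\), we have \(\psi(y_1y_j)\le\psi(7/8)=24/7\). So body \(j\) contributes at
most \(32\) to \(A_1\). Altogether \(A_1\le66<m_1\), a contradiction.

Hence \(t<0\) or \(y_1=0\). As in the previous proof, in both cases \(t\le0\) and
\(y_2,y_5>0\). Thus:
\[A_5\le m_5\to0,\qquad A_2\le1,\qquad A_3\ge1,\qquad A_4\ge1.\]
For \(k\le4\), the distance \(r_{k5}\) is bounded below by proposition \ref{shub}, and
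therefore so is \(\psi(y_ky_5)\). Then \(A_5\to0\) forces \(y_k\to0\). Consequently:
\[A_k=m_5y_5^2\,\psi(y_ky_5)+o(1)\qquad\mbox{for }k=2,3,4.\]
Now \(\psi(y_2y_5)\ge2/3\ge\psi(y_ky_5)\) for \(k=3,4\). Comparing with the inequalities
on \(A_2\), \(A_3\), \(A_4\), we find that \(m_5y_5^2\to3/2\), and then that
\(y_ky_5\to0\) for \(k=2,3,4\). Since \(0\le m_1y_1\le-y_3-y_4\), we also have
\(y_1y_5\to0\). By (\ref{dz}), the ten mutual distances tend to \(1\). This is impossible
in dimension \(3\). QED

\section{Five nearly equal masses.}

Moczurad and Zgliczy\'nski ([11]) gave a computer-assisted proof of the following
classification, found earlier in [7] and [8]. Up to relabelling, five equal masses have
exactly four central configurations of dimension \(3\). One is a bipyramid with an
equilateral base, symmetric with respect to this base. One is a right pyramid with a square
base. In the other two, one body is inside the tetrahedron formed by the others.

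So, for equal masses, a given pair is a weak diagonal of exactly four central
configurations: one bipyramid, and the three pyramids in which it is a diagonal of the
square. The indices in the next proposition agree with a Morse-theoretic count of
Moeckel reported in [8].

\begin{prop}\label{index}
For five equal masses, the bipyramid is non-degenerate of index \(0\), and the pyramid is
non-degenerate of index \(1\).
\end{prop}

{\bf Proof.} Let the masses be \(1\). For a variation \(v=(v_1,\dots,v_5)\) of the
positions, let \(\delta r_{ij}\) be the first variation of \(r_{ij}\). By (\ref{dz}), the
Hessian of \(F\) is \(Q(v)-|\ell(v)|^2\), where:
\[Q(v)=3\sum_{i<j}r_{ij}^{-3}(\delta r_{ij})^2,\qquad \ell(v)=\sum_ix_iv_i.\]
Both \(Q\) and \(\ell\) are defined modulo infinitesimal isometries. On this quotient \(Q\)
is positive definite, because the bodies span \(\mathbb{R}^3\). Let \(R=\ell\ell^*\), the
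adjoint being taken with respect to \(Q\). Then
\[\langle Re,e\rangle=\max_v\frac{\langle e,\ell(v)\rangle^2}{Q(v)}.\]
The Hessian is non-degenerate when \(1\) is not an eigenvalue of \(R\), and its index is
the number of eigenvalues of \(R\) greater than \(1\). By symmetry, \(R\) has an axial
eigenvalue and a double horizontal eigenvalue.

To bound them, take numbers \(c_i\) with \(\sum x_ic_i=0\). Set \(e=\sum x_ic_iq_i\) and
\(\omega_{ij}=x_ix_j(c_i+c_j)\). We have \(\sum_j\omega_{ij}(q_j-q_i)=x_ie\), hence
\(\langle e,\ell(v)\rangle=-\sum_{i<j}\omega_{ij}r_{ij}\,\delta r_{ij}\). The
Cauchy--Schwarz inequality and \(|x_ix_j|=|1-r_{ij}^{-3}|\) give:
\begin{equation}\label{ray}
\frac{\langle Re,e\rangle}{|e|^2}\le
\frac1{3|e|^2}\sum_{i<j}|x_ix_j|\,(c_i+c_j)^2\,r_{ij}^2\,|1-r_{ij}^3|.
\end{equation}

For the bipyramid, \(y=\sqrt u\,(-3,-3,2,2,2)\) for some \(u>0\). The relation
\(r_{13}^2=r_{12}^2/4+r_{34}^2/3\) reads:
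\[\varphi(-6u)=\frac14\varphi(9u)+\frac13\varphi(4u).\]
The left-hand side decreases with \(u\) and the right-hand side increases. At \(u=1/14\),
the former is less than \(0.8\) and the latter is greater than \(0.9\). So \(u<1/14\), which gives
\(r_{34}^3-1<2/5\) and \(1-r_{13}^3<3/10\). Recall that \(r_{13}<1<r_{12},r_{34}\).
With \(c=(0,0,1,-1,0)\) and \(c=(1,-1,0,0,0)\), inequality (\ref{ray}) bounds the
horizontal and the axial eigenvalue respectively by:
\[\frac23(r_{34}^3-1)+2\frac{r_{13}^2}{r_{34}^2}(1-r_{13}^3)<\frac{13}{15},\qquad
\frac43\,\frac{r_{13}^2}{r_{12}^2}(1-r_{13}^3)<\frac25.\]

For the pyramid, \(y=\sqrt u\,(-1,-1,1,1,0)\), and the lateral edges have length \(1\).
The side \(r\) of the square satisfies \(r^{-3}=1+u\) and \((\sqrt2r)^{-3}=1-u\). So:
\[u=\frac{9-4\sqrt2}{7}=0.4775\dots,\qquad r^2=0.7708\dots\]
With \(c=(1,-1,0,0,0)\), inequality (\ref{ray}) bounds the horizontal eigenvalue by
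\(\frac23(1-r^3)<1\). Now fix the apex, and give each body \(i\) of the base the vertical
unit velocity with the sign of \(x_i\). The height \(h\) of the pyramid satisfies
\(h^2=1-r^2/2\). We find \(Q(v)=12h^2<7.4\) and \(|\ell(v)|^2=16u>7.6\). So the axial
eigenvalue is greater than \(1\). QED\\

By the implicit function theorem, these configurations persist, together with their indices,
when the masses are close to \(1\). The next proposition tells which diagonal a pyramid acquires.

\begin{prop}\label{pyramid}
Consider the pyramid \(y=\sqrt u\,(-1,-1,1,1,0)\). There is a constant \(c>0\) such that,
for masses \(1+\delta m_i\), the first variation of \(y_5\) is
\[c\,(\delta m_1+\delta m_2-\delta m_3-\delta m_4).\]
\end{prop}

{\bf Proof.} Let \(a=\sqrt u\), and let \(\sigma_k\) be the sign of \(y_k\) for \(k\le4\).
We denote first variations by \(\delta\), and we set:
\[\mu=\frac14\sum_{k\le4}\sigma_k\,\delta m_k,\qquad
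\eta=\frac14\sum_{k\le4}\delta y_k,\qquad \zeta=\delta y_5.\]
At the pyramid, \(t=0\), \(A_5=8u/3\), and \(A_k=u\psi(u)+2u\psi(-u)=1\) for \(k\le4\).
The identity \(\sum m_iy_i=0\) and the fifth equation (\ref{main}) give:
\[4a\mu+4\eta+\zeta=0,\qquad \delta t=\Big(\frac{8u}{3}-1\Big)\zeta.\]
The other four equations give \(\sigma_k\,\delta(A_k-m_k)=\delta t/a\). We average them,
using \(\psi(u)+u\psi'(u)=\varphi'(u)\):
\[\frac{\delta t}{a}=\big(u\psi(u)-2u\psi(-u)-1\big)\mu
+2a\big(\varphi'(u)-2\psi(-u)\big)\eta=-\alpha\mu+2a\beta\eta,\]
where \(\alpha=4u\psi(-u)\) and \(\beta=\varphi'(u)-2\psi(-u)\). Eliminating \(\eta\) and
\(\delta t\), we obtain:
\[\Big(\frac{8u-3}{3a}+\frac{a\beta}{2}\Big)\zeta=-(\alpha+2u\beta)\,\mu.\]
We have \(8u>3\) and \(\alpha>0\). We also have \(\beta>0\), because
\(\varphi'(u)=\frac23(1-u)^{-5/3}>\frac43>2\psi(-u)\). So \(\zeta\) is a negative multiple
of \(\mu\). QED\\

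In other words, if one diagonal of the square is heavier than the other at first order,
it becomes the diagonal of the perturbed configuration.

\section{The diagonals of five ordered masses.}

We will use two further results.

The first is due to Albouy and Fernandes ([2]). A five-body central configuration with
positive masses which is a limit of five-body central configurations of dimension \(3\),
the masses being allowed to vary, has dimension \(3\).

The second is due to Cors and Roberts ([4]). In a co-circular four-body central
configuration, one of the two diagonals joins a heaviest body to a lightest body.

\begin{prop}\label{compact}
Consider a sequence of five-body central configurations of dimension \(3\) with the same
weak diagonal \(D\). If the masses tend to positive limits, then a subsequence converges,
up to isometries, to a central configuration of dimension \(3\) with weak diagonal \(D\).
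\end{prop}

{\bf Proof.} By propositions \ref{weak} and \ref{shub}, the mutual distances are bounded
above and below. So a subsequence converges to a solution of (\ref{cc}), which has
dimension \(3\) by [2]. The line spanned by \(x\) depends continuously on a configuration
of dimension \(3\), so the weak inequalities on its coordinates pass to the limit. QED

\begin{thm}\label{five}
Consider five masses \(m_1>m_2>m_3>m_4>m_5>0\).

(i) For each \(D\) among \(\{1,5\}\), \(\{2,3\}\), \(\{2,4\}\), \(\{2,5\}\), \(\{3,4\}\),
there is a non-empty open set of such masses for which no central configuration has
diagonal \(D\).

(ii) For each \(D\) among \(\{1,2\}\), \(\{1,3\}\), \(\{3,5\}\), \(\{4,5\}\), and for all
such masses, there is a central configuration with diagonal \(D\). If all the central
configurations with diagonal \(D\) are non-degenerate, then:
\[\sum(-1)^{\rm index}=
\begin{cases}-2&\mbox{for }D=\{1,2\}\mbox{ or }\{1,3\},\\
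\phantom{-}1&\mbox{for }D=\{3,5\}\mbox{ or }\{4,5\}.\end{cases}\]
In the first case, at least two of them have odd index and are not local minima.

(iii) For a non-empty open set of such masses, each of \(\{1,2\}\) and \(\{1,3\}\) is the
diagonal of exactly four central configurations: one of index \(0\) and three of index \(1\).
\end{thm}

{\bf Proof.} By proposition \ref{compact}, the positive masses for which \(D\) is not a
weak diagonal of any central configuration form an open set. So for (i) it is enough to
find one point of this set which satisfies \(m_1\ge\dots\ge m_5\). For \(\{2,3\}\),
\(\{2,4\}\) and \(\{2,5\}\), we use theorem \ref{twoheavy} (i). For \(\{1,5\}\), we use theorem
\ref{twoheavy} (ii) with \(m_3=m_4=2m_5\). For \(\{3,4\}\), we use theorem
\ref{oneheavy}.\\

Now let \(D\) be one of the four pairs in (ii), and take the masses \(m_i=1+(6-i)s\) with
\(s>0\) small. By proposition \ref{compact}, a central configuration with diagonal \(D\) is
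close to the equal-mass bipyramid with diagonal \(D\), or to one of the three pyramids
with weak diagonal \(D\). By proposition \ref{index}, there is exactly one central
configuration near each of these four, and it is non-degenerate.

The bipyramid keeps the diagonal \(D\). If \(D=\{1,2\}\) or \(\{1,3\}\), then \(D\) is
heavier than each pair disjoint from it, by a positive multiple of \(s\). By proposition
\ref{pyramid}, the three pyramids acquire the diagonal \(D\). If \(D=\{3,5\}\) or
\(\{4,5\}\), then \(D\) is lighter than each such pair, and none of the pyramids acquires
it. So for these masses the sum of the signs \((-1)^{\rm index}\) is \(1-3=-2\) in the
first case and \(1\) in the second. The same description holds for nearby masses, which
proves (iii).\\

We claim that, for all strictly ordered masses, a central configuration with weak
diagonal \(D\) has diagonal \(D\). Otherwise \(y_l=0\) for some \(l\). By proposition
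\ref{weak}, we have \(l\notin D\), and the four other bodies are at distance \(1\) from \(q_l\).
They are coplanar by (\ref{dz}). So they form a co-circular quadrilateral, of which \(D\) is a
diagonal. The terms involving body \(l\) vanish in (\ref{cc}), so this quadrilateral is
a four-body central configuration.

If \(D=\{1,2\}\) or \(\{1,3\}\), its heaviest body is body \(1\), which is in \(D\), and
its lightest body is body \(4\) or \(5\), which is not. If \(D=\{3,5\}\) or \(\{4,5\}\), its
lightest body is body \(5\), which is in \(D\), and its heaviest body is body \(1\) or \(2\), which
is not. Both cases contradict [4], and the claim is proved.\\

The configurations of five distinct points which span \(\mathbb{R}^3\), taken up to
isometries, form a manifold of dimension \(9\). Let \(X_D\) be the open subset of those with
diagonal \(D\). Join any strictly ordered masses by a segment to the nearly equal masses
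considered above. All the masses on this segment are strictly ordered. By proposition
\ref{compact} and the claim, the critical points of \(F\) in \(X_D\), for all the masses
on the segment, stay in a compact subset of \(X_D\). So the total Poincar\'e--Hopf index of the
gradient of \(F\) in \(X_D\) is defined, and is constant along the segment. Its value is
\(-2\) or \(1\), as computed above. Since it does not vanish, \(F\) has a critical point in
\(X_D\). When the critical points are non-degenerate, it is the sum of the signs
\((-1)^{\rm index}\). This proves (ii). QED\\

The claim in this proof is not available for \(D=\{1,4\}\), since \(\{1,4\}\) joins the
heaviest and the lightest of the bodies \(1,2,3,4\). We do not know whether this last
diagonal occurs for all masses.

\section*{References.}

[1] A. Albouy, H. E. Cabral, A. A. Santos,
Some problems on the classical \(n\)-body problem.
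Celest. Mech. Dyn. Astron. 113, pp. 369-375 (2012).\\

[2] A. Albouy, A. C. Fernandes,
A limit of nonplanar 5-body central configurations is nonplanar.
arXiv:2308.12901 (2023).\\

[3] A. Albouy, Y. Fu, S. Sun,
Symmetry of planar four-body convex central configurations.
Proc. R. Soc. A 464, pp. 1355-1365 (2008).\\

[4] J. M. Cors, G. E. Roberts,
Four-body co-circular central configurations.
Nonlinearity 25, pp. 343-370 (2012).\\

[5] O. Dziobek,
\"Uber einen merkw\"urdigen Fall des Vielk\"orperproblems.
Astron. Nachr. 152, pp. 33-46 (1900).\\

[6] M. Hampton, A. Jensen,
Finiteness of spatial central configurations in the five-body problem.
Celest. Mech. Dyn. Astron. 109, pp. 321-332 (2011).\\

[7] I. Kotsireas, D. Lazard,
Central configurations of the 5-body problem with equal masses in three-dimensional space.
J. Math. Sci. 108, pp. 1119-1138 (2002).\\

[8] T.-L. Lee, M. Santoprete,
Central configurations of the five-body problem with equal masses.
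Celest. Mech. Dyn. Astron. 104, pp. 369-381 (2009).\\

[9] K. Liu, Y. Liu,
Finiteness of Dziobek central configurations in the Newtonian five-body problem.
arXiv:2610.32751 (2026).\\

[10] W. D. MacMillan, W. Bartky,
Permanent configurations in the problem of four bodies.
Trans. Amer. Math. Soc. 34, pp. 838-875 (1932).\\

[11] M. Moczurad, P. Zgliczy\'nski,
Central configurations in the spatial \(n\)-body problem for \(n=5,6\) with equal masses.
Celest. Mech. Dyn. Astron. 132 (2020). arXiv:2006.06768.\\

[12] R. Moeckel,
Generic finiteness for Dziobek configurations.
Trans. Amer. Math. Soc. 353, pp. 4673-4686 (2001).\\

[13] R. Moeckel,
Relative equilibria with clusters of small masses.
J. Dynam. Differential Equations 9, pp. 507-533 (1997).\\

[14] M. Shub,
Appendix to Smale's paper: diagonals and relative equilibria.
In: Manifolds, Amsterdam 1970, Lecture Notes in Math. 197, pp. 199-201. Springer (1971).\\

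[15] Z. Xia,
Central configurations with many small masses.
J. Differential Equations 91, pp. 168-179 (1991).\\

[16] Z. Xia,
Convex central configurations for the \(n\)-body problem.
J. Differential Equations 200, pp. 185-190 (2004).

\end{document}
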